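# Chirality Flipping at First Order in α in Supernova and Neutron Star Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the rate at which the electron mass erases a chiral imbalance in dense matter, at leading order in $\alpha$, for temperatures $T$ ranging from the electron chemical potential $\mu$ down to those of cold neutron stars. Strong interactions are kept to all orders through equilibrium response functions. The Rutherford rate now in use, of order $\alpha^2$, is not the leading term in hot supernova and merger matter. Flips at the bottom of the Fermi sea and emission of collinear photons both contribute at order $\alpha$. The first has a closed form that is independent of nuclear physics, and by itself it exceeds the accepted rate by a factor of 15 at $\mu=100$ MeV and $T=30$ MeV. It lowers the growth exponent of a recently proposed shock-driven chiral instability from 5.6 to about 0.02. In degenerate matter scattering takes over. There we correct the normalization and the logarithm of the Rutherford rate, and show that at low temperature the rate is fixed by the equation of state.

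---

Electron capture in a compact star produces a difference $n_5$ between the densities of right- and left-handed electrons. Such an imbalance can drive a magnetic instability [1,2], which has been proposed as the origin of magnetar fields [3]. Whether it does so depends on the rate $\Gamma$ at which the electron mass $m$ relaxes $n_5$. Grabowska, Kaplan and Reddy [4] showed that helicity flips in Rutherford scattering are fast enough to stop the mechanism during core collapse. For nondegenerate protons they found

$$
\Gamma_0=\frac{\alpha^2m^2}{3\pi\mu}\left[\ln\frac4x-1\right],\qquad x=\frac{4\alpha}{\pi}\left(1+\frac{\mu}{3T}\right).\tag{1}
$$

Later work extended the scattering calculation to degenerate protons [5], large imbalances [6] and cold quark matter [7]. Scattering rates underlie current assessments of the instability [8,9], including the finding of Harris and Sen [9] that it survives behind strong shocks. At $\mu=0$, however, Boyarsky, Cheianov, Ruchayskiy and Sobol [10] discovered that infrared singularities make the rate first order in $\alpha$; see also Ref. [11] for the quark-gluon plasma. Here we obtain the leading-order rate in dense matter throughout the range $T\lesssim\mu$. We find that first-order terms dominate at the conditions considered in Ref. [4] and in the strong shock of Ref. [9], and that they remove the instability in that shock.

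We first fix the definition of $\Gamma$. Let $\mu_{R,L}=\mu\pm\mu_5/2$ with $|\mu_5|\ll T$, so that

$$
n_5=\chi\mu_5,\qquad \chi=\frac{\mu^2+\pi^2T^2/3}{2\pi^2}.\tag{2}
$$

Ordinary collisions keep each chirality in thermal equilibrium, and we apply the golden rule to the mass term $m(O+O^\dagger)$, where $O=\bar\psi_L\psi_R$. Let $W$ be the equilibrium rate per unit volume of $R\to L$ transitions. By detailed balance the net rate is $W\mu_5/T$. Each transition changes the chiral charge by two, so

$$
\Gamma=\frac{2W}{\chi T},\qquad W=m^2\int d^4x\,\langle O^\dagger(x)O(0)\rangle_{m=0}.\tag{3}
$$

We write $n(\omega)=1/(e^{(\omega-\mu)/T}+1)$ and $b(\omega)=1/(e^{\omega/T}-1)$. The medium supplies an electron thermal mass, a mass for hard photons and a Debye mass [12]:

$$
m_f^2=\frac{\alpha}{2\pi}(\mu^2+\pi^2T^2),\qquad m_\gamma^2=4\pi\alpha\chi+{\rm Re}\,\Pi_h,\qquad m_D^2=4\pi\alpha(2\chi+\chi_h).\tag{4}
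$$

Here $\chi_h$ is the static charge susceptibility of everything other than the electrons, and $\Pi_h(k)$ is its contribution to the transverse photon self-energy on the light cone. Neither is expanded in the strong coupling. We assume no background magnetic field, $m\ll\mu$ and $\alpha\ln(\mu/T)\ll1$. The terms of order $\alpha$ also require $m\ll m_f$.

The way a flip occurs is easy to describe. The mass term conserves momentum and spin, so it cannot turn an energetic right-handed electron into a left-handed one unless a photon takes part. To first order in $m$ the helicity spinors are $u_h=(\sqrt{p+m}\,\xi_h,\ h\sqrt{p-m}\,\xi_h)$, and the flip current is

$$
J^0=m\,\frac{p+p'}{\sqrt{pp'}}\;\xi_-'^\dagger\xi_+,\qquad \mathbf J=m\,\frac{p-p'}{\sqrt{pp'}}\;\xi_-'^\dagger\boldsymbol\sigma\xi_+ .\tag{5}
$$

At small angles the two components combine into the electric field transverse to the electron. Between states of unit norm the amplitude is, up to a phase,

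$$
\mathcal A=\frac{e\,m}{2pp'}\,(E_x+iE_y).\tag{6}
$$

For a real photon of energy $k$ only one helicity couples, and $|\mathcal A|^2=\pi\alpha m^2k/(pp')^2$. This is the familiar helicity-flip splitting [13].

Thermal masses forbid isolated $1\leftrightarrow2$ processes, so the nominal order of $\Gamma$ is $\alpha^2$. A power of $\alpha$ can be gained only from a power-law singularity that is cut off at the scales in Eq. (4). As in other thermal rates [10,14,15], the singular regions are the following.

(i) A soft electron is exchanged in Compton scattering or annihilation. With the mass inserted on that line the amplitude goes as $m/q^2$, and $\int d^2q/q^4\sim1/m_f^2$. This gives a term $\Gamma_D$ of order $\alpha$. An insertion elsewhere gives only a logarithm.

(ii) A helicity-conserving soft collision, which occurs at a rate $\sim\alpha T$, is accompanied by a collinear photon that flips the helicity with probability $\sim\alpha m^2/m_f^2$. This gives a term $\Gamma_C$ of order $\alpha$. Absorption of that photon by nucleons contributes at the same order.

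(iii) The flip occurs at the vertex of a soft exchanged photon. The field in Eq. (6) cancels one power of the Coulomb pole and leaves a logarithm. This term, $\Gamma_E$, remains of order $\alpha^2$, but it is the one that survives for $T\ll\mu$.

Real electrons with $p\sim m_f$ flip at a rate $\sim(m/p)^2\alpha T$. Their small phase space makes this an $O(e)$ correction to $\Gamma_D$. We now compute the three terms.

In region (i) the flip takes place near the Dirac point, at energy and momentum of order $m_f$. The scalar vertex has no hard thermal loop, so Eq. (3) reduces to a product of two resummed propagators. Let $\rho_\pm$ be the spectral functions for helicity equal and opposite to chirality, normalized by $\int d\omega\,\rho_\pm/2\pi=1$. Since the vertex preserves helicity and reverses chirality,

$$
W_D=m^2\int\frac{d\omega\,d^3p}{(2\pi)^4}\;n(\omega)[1-n(\omega)]\;2\rho_+\rho_- .\tag{7}
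$$

The poles of $\rho_+$ and $\rho_-$ are timelike and do not coincide for $p>0$, so only the cut $|\omega|<p$ contributes. The inverse propagators depend on $\mu$ and $T$ only through $m_f$ [12]. With $y=\omega/p$ they are

$$
D_\pm=\omega\mp p-\frac{m_f^2}{2p}\left[(1\mp y)\ln\frac{y+1}{y-1}\pm2\right].\tag{8}
$$

Set $s=2p^2/m_f^2$, $\ell=\ln\frac{1+y}{1-y}$ and $a_\pm=1\pm\ell+e^{\pm\ell}$. On the cut, $D_\pm=\mp(1\mp y)(m_f^2/2p)(s+a_\pm\mp i\pi)$, and therefore

$$
\rho_\pm=\frac{4\pi p}{(1\mp y)\,m_f^2}\;\frac{1}{(s+a_\pm)^2+\pi^2}.\tag{9}
$$

The measure is $p^3dp\,dy/4\pi^3$, with $dy/(1-y^2)=d\ell/2$ and $p^5dp=m_f^6s^2ds/16$. For $m_f\ll T$ the statistical factor can be taken at $\omega=0$. We obtain

$$
W_D=\frac{m^2m_f^2\,I}{16\pi\cosh^2(\mu/2T)},\qquad I=\int_{-\infty}^{\infty}\!d\ell\int_0^\infty\!\frac{s^2\,ds}{[(s+a_+)^2+\pi^2][(s+a_-)^2+\pi^2]}.\tag{10}
$$

The integral converges and is a pure number. It is the same one that gives the $2\leftrightarrow2$ coefficient $3I/8\simeq0.24$ of Ref. [10], from which we take $I\simeq0.64$. Thus

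$$
\Gamma_D=\frac I8\,\frac{\alpha m^2}{T}\;\frac{\mu^2+\pi^2T^2}{\mu^2+\pi^2T^2/3}\;\frac1{\cosh^2(\mu/2T)} .\tag{11}
$$

The last factor reflects the need for a hole at the bottom of the Fermi sea. No property of the nucleons appears. The condition $m_f\ll T$ fails only when $\mu/T$ is so large that this term is negligible.

In region (ii) an electron of longitudinal momentum $p$ emits a photon of energy $k>0$ and is left with $p'=p-k$. Letting $p$ run over all real values includes positrons and pair annihilation. If $\mathbf u$ is the electron momentum transverse to the photon, the energy mismatch is

$$
\delta E=\frac{k}{2pp'}\,(u^2+M^2),\qquad M^2=2m_f^2+\frac{pp'}{k^2}\,m_\gamma^2 .\tag{12}
$$

Since $pp'\ge-k^2/4$ and $m_\gamma^2<8m_f^2$ in nuclear matter, $M^2$ is positive.

The formation time $1/|\delta E|$ is comparable to the time between soft collisions, so these must be resummed [14]. The vertex (6) is independent of $\mathbf u$, and soft photons couple identically to the two chiralities. The ladder is therefore the scalar one derived in Ref. [16] for longitudinal virtual photons. It replaces $\pi\delta(\delta E)$ in the golden rule by ${\rm Re}\,g(\mathbf u)$, where

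$$
1=(i\,\delta E+\gamma_k)\,g(\mathbf u)+\int\frac{d^2q}{(2\pi)^2}\,\mathcal C(q)\,[g(\mathbf u)-g(\mathbf u+\mathbf q)].\tag{13}
$$

We have included the photon damping $\gamma_k=|{\rm Im}\,\Pi_h|/2k$, which is of order $\alpha$ when the absorbers interact strongly.

For $q\ll T$ the kernel $\mathcal C$ is $e^2T$ times the difference of the static magnetic and electric propagators [17,18]. The derivation in Ref. [18] uses only causality and thermal equilibrium, so it also applies when nucleons are present:

$$
\mathcal C(q)=4\pi\alpha T\left[\frac1{q^2}-\frac1{q^2+m_D^2}\right].\tag{14}
$$

Emission carries the weight $N=n(p)[1-n(p')][1+b(k)]$, and absorption contributes equally by detailed balance. With $G={\rm Re}\int d^2u\,g/(2\pi)^2$ we have

$$
W_C=2\int\frac{d^3k}{(2\pi)^3}\int\frac{dp}{2\pi}\,|\mathcal A|^2\,N\,2G,
$$

so that

$$
\Gamma_C=\frac{2\alpha m^2}{\pi^2\chi T}\int_0^\infty\!dk\,k^3\int_{-\infty}^\infty\!dp\;\frac{N\,G}{(pp')^2}.\tag{15}
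$$

One can bound $G$ without solving Eq. (13). Write that equation as $(B\pm iA)g=1$, where $A=|\delta E|$ and $B$, the sum of the damping and collision terms, are positive operators. Let $K=A^{-1/2}BA^{-1/2}$ and $R=(B\pm iA)^{-1}$. The Hermitian part of $R$ is $A^{-1/2}K(1+K^2)^{-1}A^{-1/2}$, which lies between $0$ and $1/2A$. In particular $G\ge0$.

Now put $\phi=1/A$. Using the resolvent identity twice gives $G=\langle\phi|B|\phi\rangle-{\rm Re}\langle B\phi|R|B\phi\rangle$, and hence

$$
\langle\phi|B|\phi\rangle-\frac{\|B\phi\|^2}{2A_{\min}}\ \le\ G\ \le\ \langle\phi|B|\phi\rangle .\tag{16}
$$

The right side is the single-scattering result. To evaluate it we use

$$
\int\frac{d^2u}{(2\pi)^2}\,\frac{1}{(u^2+M^2)((\mathbf u+\mathbf q)^2+M^2)}=\frac1{4\pi}\int_0^1\frac{dt}{M^2+t(1-t)q^2}
$$

and then integrate over $q^2$. This yields

$$
\Gamma_C\le\frac{8\alpha^2m^2}{\pi^3\chi}\int_0^\infty\!k\,dk\int\!dp\,\frac{N}{M^2}\left[\Phi\!\left(\frac{m_D}{M}\right)+\frac{\gamma_k}{4\alpha T}\right],\qquad \Phi(\eta)=\frac14\int_0^1\!dt\,\frac{v\ln v}{v-1},\tag{17}
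$$

where $v=t(1-t)\eta^2$.

For $T\ll\mu$ and $\gamma_k=0$ this bound becomes an equality. In that limit $p\simeq p'\simeq\mu$, $k\sim T$ and $M\simeq\mu m_\gamma/k\gg m_D$. In impact parameter space $\phi\propto K_0(Mr)$, and $B$ is multiplication by $2\alpha T[K_0(m_Dr)+\ln(m_Dr/2)+\gamma_E]$. This is at most of order $\alpha T$ for $r\lesssim1/M$, while $A_{\min}\simeq m_\gamma^2/2k\sim\alpha\mu^2/T$. The two sides of Eq. (16) therefore agree up to a relative $O(T^2/\mu^2)$.

Using $\int dp\,N=k\,b(1+b)$, the expansion $\Phi\simeq(\eta^2/12)(\tfrac56-\ln\eta)$, and $\int_0^\infty dk\,k^6b(1+b)=16\pi^6T^7/21$, we find for constant $m_\gamma$

$$
\Gamma_C\big|_{\gamma_k=0}\to\frac{64\pi^5}{63}\,\frac{\alpha^2m^2m_D^2T^7}{\mu^6m_\gamma^4}\left[\ln\frac{\mu\,m_\gamma}{m_DT}-1.03\right].\tag{18}
$$

The constant is $\tfrac56-\psi(7)-\zeta'(6)/\zeta(6)$, with $\psi$ the digamma function. For nondegenerate protons Eq. (18) scales as $\alpha m^2T^6/\mu^7$. A term of first order in $\alpha$ thus persists in degenerate matter, suppressed only by a power of $T/\mu$.

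Region (iii) is needed only for $T\ll\mu$, where the electron stays near the Fermi surface. For energy and momentum transfer $\omega$ and $q$, we have $|\xi_-'^\dagger\xi_+|^2=(q^2-\omega^2)/4\mu^2\equiv z$. Equation (5) then gives $|J^0|^2=4m^2z$ and, for the part transverse to $\mathbf q$, $|\mathbf J_T|^2=(m\omega/\mu)^2(1+\omega^2/q^2-z)$.

Let $\rho_L$ and $\rho_T$ be the full Coulomb gauge photon spectral functions, normalized so that the field correlators are $(1+b)\rho_{L,T}$. We insert $d^3p'=2\pi q\,dq\,d\omega$ and $\int dp\,n(p)[1-n(p-\omega)]=\omega\,b(\omega)$ into the golden rule and obtain

$$
\Gamma_E=\frac{\alpha m^2}{2\pi\mu^4T}\int_0^{2\mu}\!q\,dq\int_{-q}^{q}\!d\omega\;\omega\,b(1+b)\left[(q^2-\omega^2)\rho_L+\omega^2\Big(1+\frac{\omega^2}{q^2}-z\Big)\rho_T\right].\tag{19}
$$

This covers all targets at any nucleon degeneracy. Three omitted effects are small for $T\ll\mu$. Exchange interference between electrons requires $q\sim\mu$, whereas scattering on electrons is dominated by $q\lesssim\max(T,m_D)$. Wide-angle Compton scattering is suppressed by the photon density. Finally, a virtual collinear photon corrects the vertex by a relative amount $\sim\alpha\mu^2/m_\gamma^2$, which has no net power of $\alpha$. That loop, however, is weighted by $1+b(k)-n(p-k)$, which confines it to $|k|\lesssim T$ and suppresses it by powers of $T/\mu$.

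Absorption of nearly real photons by nucleons appears in both Eq. (15) and Eq. (19), and must be counted once. The overlap checks our normalization. For $T\ll\mu$ and weak absorption, the $\gamma_k$ term of Eq. (17) and the light-cone region of Eq. (19) each reduce to

$$
\frac{2\alpha m^2}{\pi\mu^4T}\int_0^\infty dk\,k^3\,b(1+b)\,\frac{|{\rm Im}\,\Pi_h|}{m_\gamma^2}.
$$

The leading-order rate is therefore

$$
\Gamma=\begin{cases}\Gamma_D+\Gamma_C, & T\gg\alpha^{1/6}\mu,\\[2pt] \Gamma_D+\Gamma_C\big|_{\gamma_k=0}+\Gamma_E, & T\ll\mu .\end{cases}\tag{20}
$$

At weak coupling the two ranges overlap and together cover all $T\lesssim\mu$. The scale $\alpha^{1/6}\mu$ follows from comparing Eq. (18) with the scattering rate $\sim\alpha m^2Tm_D^2/\mu^4$. Equation (14) requires $M\ll T$, or $T\gg\alpha^{1/4}\mu$, so it holds wherever $\Gamma_C$ matters. Every term in Eq. (20) is nonnegative, and so $\Gamma\ge\Gamma_D$.

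Two limits of Eq. (19) can be done in closed form. Suppose first that the protons are nondegenerate, so that their charge fluctuations are slow compared with both $T$ and the electronic response. Then $\omega\,b(1+b)\to T^2/\omega$, and the frequency integral is a Kramers–Kronig integral. With $q_e^2=8\pi\alpha\chi$,

$$
\Gamma_E=\frac{\alpha m^2T}{\mu^4}\int_0^{2\mu}\!q^3dq\left[\frac1{q^2+q_e^2}-\frac1{q^2+m_D^2}\right]\ \to\ \frac{2\alpha^2m^2}{3\pi\mu}\,\ln\frac{4\mu^2}{m_D^2}.\tag{21}
$$

We have used the ideal gas value $\chi_h=n_p/T$ with $n_p=\mu^3/3\pi^2$, and dropped terms of relative order $T/\mu$, including scattering on electrons.

This differs from Eq. (1) in two ways. Equation (1) is the proton density times the flip cross section, and $n_5$ relaxes at twice that rate. In addition, the protons are both the targets and the screening charges. The denominator is then $(q^2+q_e^2)(q^2+m_D^2)$ rather than $(q^2+m_D^2)^2$, which removes the $-1$.

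Suppose instead that all species $j$ are Fermi liquids, with charges $Q_j$, Fermi momenta $p_j\gg m_D$, Fermi velocities $v_j$, and $T\ll v_jm_D$. For $\omega\ll v_jq$, each species absorbs like a free gas placed in the static self-consistent potential [19]. That potential is the applied one multiplied by $\chi_j/N_j$. Here $N_j=m_j^*p_j/\pi^2$ is the density of states, and $\chi_j=\sum_iQ_i\,\partial n_j/\partial\mu_i$. The free gas absorptive part is $m_j^{*2}\omega/2\pi q$, so the effective masses cancel:

$$
\rho_L=\frac{4\alpha\,\omega}{q\,(q^2+m_D^2)^2}\sum_j\left(\frac{\pi^2\chi_j}{p_j}\right)^2 .
$$

The remaining integrals are $\int_0^\infty q^2dq/(q^2+m_D^2)^2=\pi/4m_D$ and $\int_{-\infty}^\infty d\omega\,\omega^2b(1+b)=2\pi^2T^3/3$. They give

$$
\Gamma=\frac{\pi^6}{3}\,\frac{\alpha^2m^2T^2}{\mu^4m_D}\sum_j\frac{\chi_j^2}{p_j^2},\qquad m_D^2=4\pi\alpha\sum_jQ_j\chi_j .\tag{22}
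$$

The Landau-damped transverse photon has $\int q\,dq\,\rho_T=(\pi/3)\,{\rm sgn}\,\omega$. It adds only $2\zeta(3)\alpha m^2T^3/\mu^4$, because a static magnetic field does not flip helicity.

The $T^2$ dependence of longitudinal exchange was found by Hanai and Yamamoto [7] in quark matter. Equation (22) shows that in interacting nuclear matter its coefficient is determined by the equation of state. Neutrons contribute through $\partial n_n/\partial\mu_p$, which is the induced electron-neutron coupling of Ref. [20]. A species with a pairing gap much larger than $T$ drops out of the sum in $\Gamma$ but continues to screen.

We can now return to the instability. The ratio of Eq. (11) to Eq. (1) depends only on $\mu/T$, and is about 36, 15, 4 and 0.8 for $\mu/T=2$, $10/3$, 5 and 7. At the reference point of Ref. [4], $\mu=100$ MeV and $T=30$ MeV, we have $m_f=4.7$ MeV, so that $m\ll m_f\ll T$. There

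$$
\Gamma\ge\Gamma_D\simeq1.0\times10^{-6}\ {\rm MeV}\simeq1.5\times10^{15}\ {\rm s}^{-1},\tag{23}
$$

compared with $\Gamma_0\simeq6\times10^{-8}$ MeV. A steady weak interaction source sustains $\mu_5\propto1/\Gamma$, and the fastest magnetic mode grows at a rate proportional to $\mu_5^2$ [4]. For a given source and conductivity, the growth rate at this point is lower than the Rutherford estimate by a factor of more than 200.

The change is qualitative for the strong shock of Ref. [9] (their Case II), behind which $\mu\simeq214$ MeV and $T=70$ MeV. Using the Rutherford rate, those authors find that the growth rate times the weak equilibration time is 5.6, so that the instability develops. At these conditions $m_f\simeq10$ MeV and

$$
\Gamma_D\simeq5.7\times10^{-7}\ {\rm MeV}\simeq19\,\Gamma_0 .
$$

With their source and conductivity unchanged, the exponent falls to about 0.02, and $\Gamma_C$ and $\Gamma_E$ lower it further. A weak seed field is then not amplified. We have not computed the corrections of relative order $e$. To bring the exponent back to unity, they would have to reduce the total rate to about one eighth of $\Gamma_D$.

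We close with a comment on the collinear term, whose treatment differs from that of Ref. [10]. That work dresses the electron propagators, argues that the ladder is subleading, and obtains a coefficient that depends logarithmically on $\alpha$. In our notation this corresponds to omitting $g(\mathbf u+\mathbf q)$ in Eq. (13). The omitted term is as large as the one kept, and it cancels the infrared logarithm in $\int d^2q\,\mathcal C(q)$. It must do so, because a very soft photon sees the same charge before and after the flip. In degenerate matter this cancellation produces the factor $m_D^2/M^2$ in Eq. (18).

For $\mu\sim T$ we have given $\Gamma_C$ as an integral equation with bounds and have not evaluated it numerically. Our numerical conclusions about the instability do not depend on it. They use only Eq. (11), which agrees with Ref. [10] at zero density.
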